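\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Str}{\mathcal{S}_{\mathrm{tr}}}
\newcommand{\Scal}{\mathcal{S}_{\mathrm{cal}}}
\newcommand{\Dsq}{\Delta_{\square}}
\newcommand{\Cov}{\mathtt{AvgCov}}
\newcommand{\Quant}{\mathrm{Quantile}}
\newcommand{\Var}{\mathrm{Var}}
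\newcommand{\err}{\mathrm{err}}
\newcommand{\cmc}{\textup{\texttt{cmc}}}
\newcommand{\scmc}{\textup{\texttt{switch-cmc}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Conformalized matrix completion\\ with unknown row and column effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformalized matrix completion method of Gui, Barber and Ma covers the missing entries of an arbitrary matrix at an expected rate of at least $1-\alpha-\EE[\Delta]$, where $\Delta$ is the error in the estimated sampling odds. We show that one random $2\times2$ switch of the observation pattern replaces $\Delta$ by a gap that depends only on the cross-ratios of the odds. Row and column effects then need not be estimated. Under logistic missingness, where the earlier bound on the gap is of order $\sqrt{\log d/d}$ for a $d\times d$ matrix, the new gap is zero for all parameter values and all dimensions. This costs only a constant factor in accuracy. If the sampling probabilities are bounded away from one, and each row and column has at least logarithmically many expected observations, the intervals are calibrated at the best rate available to a method that knows the probabilities. The logarithmic requirement is sharp in order.
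\end{abstract}

\section{Introduction}

A matrix completion algorithm returns a number for each missing entry, and its user needs to know how far that number may be from the truth. Model-based intervals, such as those of \citet{chen2019}, answer this question for a low-rank signal with well-behaved noise. \citet{gui2023} removed all assumptions on the matrix. They treat it as deterministic, suppose that entry $(i,j)$ is observed with probability $p_{ij}$, and calibrate the residuals of any algorithm with weights proportional to estimates of the odds $(1-p_{ij})/p_{ij}$. Their main theorem states that the resulting method, \cmc, has expected average coverage at least $1-\alpha-\EE[\Delta]$, where $\Delta$ is the total variation distance between the true and estimated weights.

The gap $\Delta$ is substantial even in the simplest model of uneven sampling, the logistic model
\begin{equation}\label{eq:logistic}
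\log\frac{p_{ij}}{1-p_{ij}}=u_i+v_j ,
\end{equation}
in which some users are more active and some items more popular than others. For a $d\times d$ matrix with bounded effects, \citet{gui2023} bound it by a multiple of $\sqrt{\log d/d}$. Each $u_i$ has to be learned from a single row, so the guarantee is governed by the number of observations per row, although calibration uses the whole matrix. This leads us to ask:
\begin{center}
\emph{can the coverage gap be removed when the row and column effects are unknown,\\ with intervals as accurate as if the effects were known?}
\end{center}

\subsection{Conformal prediction with unknown weights}

Conformal prediction \citep{vovk2005} and its weighted form \citep{tibshirani2019} are valid in finite samples when the weights are known. The approach of \citet{gui2023} has been extended to groups of entries \citep{liang2024}, to tensors \citep{sun2024}, and to robust principal component analysis, with upper as well as lower bounds on coverage \citep{yuan2026}. These works either take the sampling law as known or plug in an estimate of it. \citet{lunde2026} prove asymptotic validity for missing entries with weights estimated under a graphon model. \citet{shao2023} and \citet{du2025} allow unknown missingness, but assume that the matrix itself is an exchangeable array. For independent observations, the effect of estimated weights can be reduced by double robustness \citep{yang2022} or by group structure \citep{bhattacharyya2024}; see \citet{pournaderi2026} for limit theory. We know of no earlier method for a deterministic matrix that has no coverage gap over the whole model~\eqref{eq:logistic} and attains the known-probability rate.

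Our construction uses several classical ideas. Removing the parameters of~\eqref{eq:logistic} by conditioning is due to \citet{rasch1960}. The switch is the interchange of \citet{ryser1957}, and it also underlies the estimators of \citet{charbonneau2017} and \citet{graham2017}. Conditioning on a randomly moved copy of the data goes back to \citet{besag1989}. In conformal prediction, randomized conditioning is used by \citet{hore2025} and treated in general by \citet{barber2025}. What we add is a switch through the test point whose conditional weights have a closed form, together with a sharp analysis of these weights.

\subsection{Main contributions}

\begin{enumerate}[leftmargin=*]
\item For arbitrary sampling probabilities and arbitrary estimators, we prove a coverage bound $1-\alpha-\EE[\Dsq]$, where $\Dsq$ depends only on cross-ratios of the odds (Theorem~\ref{thm:cov}). Under~\eqref{eq:logistic} it is zero, with no condition on $u$, $v$ or the dimensions. When the probabilities are bounded away from $0$ and $1$, it is never of larger order than $\EE[\Delta]$, up to an exponentially small term (Proposition~\ref{prop:compare}).
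\item We bound the length of the intervals and the deviation of the realized coverage from $1-\alpha$, allowing sparse and very uneven sampling (Theorem~\ref{thm:acc}). In the bounded $d\times d$ logistic model, and in the absence of ties, expected coverage lies between $1-\alpha$ and $1-\alpha+O(d^{-2})$.
\item We show that the leading term of the accuracy bound is optimal for each individual sampling matrix, even among methods that know it. We also show that logarithmically many observations per row and column are needed to attain it, and that the first-order dependence on cross-ratio errors is unavoidable (Theorem~\ref{thm:lower}).
\end{enumerate}

\section{Problem setup}

We work in the setting of \citet{gui2023}. Let $\Omega=[d_1]\times[d_2]$ and $N=d_1d_2$. The matrix $\bM\in\RR^{d_1\times d_2}$ is deterministic. Each location $e\in\Omega$ belongs to the observed set $\cS$ independently, with probability $p_e\in(0,1)$. Write $\bP=(p_e)$ and $h_e=(1-p_e)/p_e$. Given $\alpha\in(0,1)$, we want intervals $\wh C(e)$, $e\in\cS^c$, for which
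\[
\Cov=\frac1{|\cS^c|}\sum_{e\in\cS^c}\ind\{M_e\in\wh C(e)\}
\]
has expectation at least $1-\alpha$. We set $\Cov=1$ if $\cS^c=\varnothing$. Otherwise $e_*=(i_*,j_*)$ denotes a test point drawn uniformly from $\cS^c$.

Each observed location is assigned independently to a training set $\Str$ with probability $q\in(0,1)$, and otherwise to a calibration set $\Scal$. Arbitrary algorithms applied to the training data produce predictions $\wh M_e$, scales $\wh s_e>0$ and estimated odds $\wh h_e=(1-\wh p_e)/\wh p_e>0$. These are functions of $\Str$; if the algorithms are randomized, we condition on their seeds. The residuals are $R_e=|M_e-\wh M_e|/\wh s_e$. Theorem~3.2 of \citet{gui2023} states that \cmc{} satisfies
\begin{equation}\label{eq:old}
\EE[\Cov]\ge1-\alpha-\EE[\Delta],\qquad
\Delta=\frac12\sum_{e\in B_0}\left|\frac{\wh h_e}{\sum_{e'\in B_0}\wh h_{e'}}-\frac{h_e}{\sum_{e'\in B_0}h_{e'}}\right|,
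\end{equation}
where $B_0=\Scal\cup\{e_*\}$, and $\Delta=0$ if $\cS^c=\varnothing$.

For a quadruple $\gamma=(i,j,k,l)$, with rows $i,k$ and columns $j,l$, define the true and estimated \emph{cross-ratios}
\[
\rho_\gamma=\frac{h_{ij}h_{kl}}{h_{il}h_{kj}},\qquad
\wh\rho_\gamma=\frac{\wh h_{ij}\wh h_{kl}}{\wh h_{il}\wh h_{kj}} .
\]
Rescaling the rows and columns of the odds does not change them. The logistic model holds exactly when $\rho\equiv1$.

\medskip\noindent\textbf{Notation.} Let $D=\Omega\setminus\Str=\Scal\cup\cS^c$. For $A\subseteq D$ write $\bar A=D\setminus A$. A dot in a subscript denotes summation, so $p_{i\cdot}=\sum_jp_{ij}$ is the expected number of observations in row $i$. For weights $w$, write $w(F)=\sum_{e\in F}w_e$ and $w_{\max}=\max_ew_e$. The point mass at $t$ is $\delta_t$, and $\Quant_\beta$ is the smallest point at which a distribution function reaches $\beta$. Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $q$ and on the parameter $\kappa$ introduced below.

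\section{Switched conformalized matrix completion}

Our method, \scmc, brings the test point into the calibration set by a move that preserves every row and column count. For $A\subseteq D$ define
\begin{gather*}
n_j(A)=\#\{k:(k,j)\in A\},\qquad
U_{ik}(A)=\#\{l:(i,l)\in A,\ (k,l)\in\bar A\},\\
\cR(A)=\{(i,j,k,l):\ (i,j),(k,l)\in A,\ \ (i,l),(k,j)\in\bar A\},
\end{gather*}
and
\begin{equation}\label{eq:W}
W_{ij}(A)=\sum_{(k,l):\,(i,j,k,l)\in\cR(A)}\frac{\rho_{(i,j,k,l)}}{n_j(A)\,U_{ik}(A)} .
\end{equation}
Every denominator in this sum is at least one, and an empty sum is zero. Define $\wh W_{ij}(A)$ in the same way with $\wh\rho$ in place of $\rho$. The method is given in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Switched conformalized matrix completion (\scmc)}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input}: level $1-\alpha$, splitting proportion $q$, observed entries $\bM_\cS$.
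\State Split $\cS$ into $\Str$ and $\Scal$. From the training data compute $\wh M$, $\wh s$ and, optionally, $\wh h$. The default is $\wh h\equiv1$.
\For{each $(i,j)\in\cS^c$}
\State Draw a row $k$ uniformly from $\{k:(k,j)\in\Scal\}$.
\State Draw a column $l$ uniformly from $\{l:(i,l)\in\Scal,\ (k,l)\in\cS^c\}$.
\State If either set is empty, the draw \emph{fails}: output $\wh C(i,j)=\RR$ and skip to the next entry.
\State Switch: $B=\big(\Scal\cup\{(i,j),(k,l)\}\big)\setminus\{(i,l),(k,j)\}$.
\State Compute $\wh w_e=\wh W_e(B)/\sum_{e'\in B}\wh W_{e'}(B)$ for $e\in B$, and
\begin{equation}\label{eq:qhat}
\wh q=\Quant_{1-\alpha}\Big(\sum_{e\in B\cap\Scal}\wh w_e\,\delta_{R_e}+(\wh w_{ij}+\wh w_{kl})\,\delta_{+\infty}\Big).
\end{equation}
\State Output $\wh C(i,j)=\wh M_{ij}\pm\wh q\cdot\wh s_{ij}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Weighted exchangeability after a switch}

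\subsubsection{Intuition: the logistic case}

Given the set $B_0$ used by \cmc, different candidates for the test point imply different row and column counts for $\Scal$. Their likelihoods therefore involve $u$ and $v$. Given the switched set $B$, all candidates imply the same counts, and $u$ and $v$ cancel. What remains is the probability of the draws in Algorithm~\ref{alg}, which is known.

With the default $\wh h\equiv1$, the weights reduce to
\begin{equation}\label{eq:closed}
\wh W_{ij}(B)=\frac1{n_j(B)}\sum_{k:\,(k,j)\in\bar B}\frac{U_{ki}(B)}{U_{ik}(B)},\qquad(i,j)\in B.
\end{equation}
The ratio $U_{ki}/U_{ik}$ is the classical pairwise estimate of $e^{u_k-u_i}$ \citep{choppin1968}. Thus~\eqref{eq:closed} looks like a noisy estimate of a multiple of $h_{ij}$, but after normalization it is the exact conditional law of the test point.

Computing~\eqref{eq:closed} for $\Scal$ takes two matrix products. A switch changes only two rows and two columns of $U$. Once the residuals have been sorted, each interval therefore takes a further $O(N)$ operations.

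\subsubsection{The general case}

From now on $B$, $\wh w$, $\wh q$ and $\gamma_*=(i_*,j_*,k_*,l_*)$ refer to the draw at the test point $e_*$. \emph{Success} means that $\cS^c\neq\varnothing$ and this draw does not fail.

\begin{lemma}\label{lem:switch}
For any $\bP$, conditionally on $\Str$, on success and on $B$, the test point equals $e\in B$ with probability
\[
w_e=\frac{W_e(B)}{\sum_{e'\in B}W_{e'}(B)} .
\]
\end{lemma}

\subsection{Theoretical guarantee}

Define $\Dsq=\frac12\sum_{e\in B}|\wh w_e-w_e|$ on success, and $\Dsq=0$ otherwise.

\begin{theorem}\label{thm:cov}
For any $\bM$, any $\bP$ and any estimates computed from the training data, \scmc{} satisfies
\[
\EE[\Cov]\ge1-\alpha-\EE[\Dsq],\qquad
\EE[\Dsq]\le\EE\left[\ind\{\textup{success}\}\,\Big|\frac{\wh\rho_{\gamma_*}}{\rho_{\gamma_*}}-1\Big|\right].
\]
In particular, if $\wh h_{ij}/h_{ij}=a_ib_j$ for some vectors $a,b$, which may depend on the training data, then $\EE[\Cov]\ge1-\alpha$.
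\end{theorem}

To compare this with~\eqref{eq:old}, let $\zeta_e=\log(\wh h_e/h_e)$. The part of this error that is not a row or column effect is
\[
\mathcal D=\min_{a,b}\frac1N\sum_{(i,j)\in D}|\zeta_{ij}-a_i-b_j| .
\]

\begin{proposition}\label{prop:compare}
If $p_e,\wh p_e\in[\kappa,1-\kappa]$ for all $e$, then
\[
\EE[\Dsq]\ \lesssim\ \EE[\mathcal D]+e^{-c\min\{d_1,d_2\}}\ \lesssim\ \EE[\Delta]+e^{-c\min\{d_1,d_2\}} .
\]
\end{proposition}

A lower bound on coverage does not exclude needlessly long intervals. We therefore compare $\wh C$ with the intervals that we would choose if all the missing residuals were revealed:
\[
C^\circ_\beta(e)=\wh M_e\pm q^\circ_\beta\cdot\wh s_e,\qquad
q^\circ_\beta=\Quant_\beta\Big(\frac1{|\cS^c|}\sum_{e'\in\cS^c}\delta_{R_{e'}}\Big).
\]
For $0<x<\min\{\alpha,1-\alpha\}$, let $\err(x)$ be the probability that $\cS^c\ne\varnothing$ and the inclusions
\begin{equation}\label{eq:sandwich}
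C^\circ_{1-\alpha-x}(e_*)\subseteq\wh C(e_*)\subseteq C^\circ_{1-\alpha+x}(e_*)
\end{equation}
do not both hold. For our accuracy bound we assume that, for some $\kappa\in(0,1)$,
\begin{equation}\label{eq:ass}
p_e\le1-\kappa\ \text{ for all }e,\qquad \rho_\gamma\le1/\kappa\ \text{ for all }\gamma .
\end{equation}
This places no lower bound on the $p_e$ and no bound on their ratios. The second condition is automatic in the logistic model. Put $\bar\kappa=(1-q)\kappa$ and
\begin{align*}
r(\bP)&=\frac1N\min_{G\subseteq\Omega}\bigg\{|\Omega\setminus G|+\Big(\sum_{e\in G}\frac1{p_e}\Big)^{1/2}\bigg\},\\
\eta(\bP)&=\frac1{d_1}\sum_ie^{-\bar\kappa p_{i\cdot}/8}+\frac1{d_2}\sum_je^{-\bar\kappa p_{\cdot j}/8}.
\end{align*}
The rate $r(\bP)\in[N^{-1/2},1]$ is that of optimally trimmed inverse probability weighting with known $\bP$. The term $\eta(\bP)$ accounts for nearly empty rows and columns. It is at most $2/N$ whenever
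\begin{equation}\label{eq:degree}
\min_ip_{i\cdot}\ge(8/\bar\kappa)\log N\quad\text{and}\quad\min_jp_{\cdot j}\ge(8/\bar\kappa)\log N .
\end{equation}

\begin{theorem}\label{thm:acc}
Assume~\eqref{eq:ass} and let $\varepsilon=r(\bP)+\eta(\bP)+\EE[\Dsq]$. For any $\bM$ and any estimates computed from the training data, \scmc{} has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\err(x)\le C\varepsilon/x$ for all $0<x<\min\{\alpha,1-\alpha\}$.
\item If the residuals $(R_e)_{e\in D}$ are almost surely distinct, then, with $p_{\min}=\min_ep_e$,
\[
\EE\big|\Cov-(1-\alpha)\big|\le C\varepsilon,\qquad
\EE[\Cov]\le1-\alpha+C\Big(\frac1{Np_{\min}}+\eta(\bP)+\EE[\Dsq]\Big).
\]
\end{enumerate}
\end{theorem}

\subsection{Optimality}

For the lower bounds take $\wh M\equiv0$ and $\wh s\equiv1$ in the definition of $C^\circ_\beta$. A \emph{procedure} is any map, possibly randomized, from $(\cS,\bM_\cS)$ to sets $\wh C(e)$, $e\in\cS^c$. It is not required to have valid coverage.

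\begin{theorem}\label{thm:lower}
The following statements hold, with $c>0$ depending only on $\alpha$ and, in \textup{(a)}, on $\kappa$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Fix any $\bP$ with $\max_ep_e\le1-\kappa$. For every procedure, even one that depends on $\bP$, there is a binary $\bM$ with $\err(c\,r(\bP))\ge c$.
\item Let $d_1=d_2=d$ be sufficiently large. For every procedure there are a binary $\bM$ and a logistic $\bP$, with $\max_ep_e\le1/2$, all $p_{i\cdot},p_{\cdot j}\ge c\log d$ and $r(\bP)\le(c\,d\log d)^{-1/2}$, such that $\err(d^{-1/4})\ge1/3$.
\item Fix $\Gamma\in(0,1]$ and let $N$ be sufficiently large. For every procedure there are a binary $\bM$ and a $\bP$, with entries in $[1/4,3/4]$ and $\max_\gamma|\log\rho_\gamma|\le\Gamma$, such that $\err(c\,\Gamma)\ge1/3$.
\end{enumerate}
\end{theorem}

Part (a) matches the term $r(\bP)$ in Theorem~\ref{thm:acc}(a). By part (b), no procedure attains this rate if the constant in~\eqref{eq:degree} is replaced by a sufficiently small one. In the setting of part (c), the default $\wh h\equiv1$ has $\EE[\Dsq]\le e^\Gamma-1\le2\Gamma$, so the linear dependence on the cross-ratio error cannot be improved in general.

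\subsection{Examples for missingness}

\subsubsection{Logistic missingness}

Under~\eqref{eq:logistic} we have $h_{ij}=e^{-u_i}e^{-v_j}$. With $\wh h\equiv1$, Theorem~\ref{thm:cov} gives
\[
\EE[\Cov]\ge1-\alpha\qquad\text{for all }d_1,\ d_2,\ u\in\RR^{d_1},\ v\in\RR^{d_2}\text{ and }\bM .
\]
If also $\max_ep_e\le1-\kappa$ and~\eqref{eq:degree} holds, then $\varepsilon\le3r(\bP)$, which is optimal for every such $\bP$. For bounded $u,v$ and distinct residuals this yields
\[
0\le\EE[\Cov]-(1-\alpha)\lesssim\frac1{d_1d_2},\qquad
\EE\big|\Cov-(1-\alpha)\big|\lesssim\frac1{\sqrt{d_1d_2}},
\]
with constants depending on the bound. The corresponding guarantee of \citet{gui2023} is one-sided and allows undercoverage of order $\sqrt{\log(\max\{d_1,d_2\})/\min\{d_1,d_2\}}$.

In a sparse $d\times d$ model with $p_e\asymp\lambda/d$ and $\lambda\ge C\log d$, we get $\varepsilon\lesssim(\lambda d)^{-1/2}$. This is the parametric rate in the total number of observations, although each row contains only about $\lambda$ of them.

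\subsubsection{Missingness with a general link function}

Suppose that $-\log h_e=\phi(A_e)$ for a known link $\phi$ and a bounded matrix $A$ of fixed rank. \citet{gui2023} use one-bit matrix completion to obtain $\EE[\Delta]\lesssim\min\{d_1,d_2\}^{-1/4}$. By Proposition~\ref{prop:compare}, \scmc{} inherits this bound, or the bound for any better estimator with values in $[\kappa,1-\kappa]$. Errors in the row and column effects of the log-odds no longer contribute, and Theorem~\ref{thm:acc} makes the guarantee two-sided.

\subsubsection{Product sampling}

If $p_{ij}=a_ib_j$, then $\rho_\gamma=(1-p_{ij})(1-p_{kl})/\{(1-p_{il})(1-p_{kj})\}$. With $\wh h\equiv1$, Theorem~\ref{thm:cov} gives $\EE[\Dsq]\le(1-\max_ep_e)^{-2}-1$. For a sparsely observed matrix this is about $2\max_ep_e$, and nothing has to be estimated.

\section{Discussion}

One random switch removes the row and column effects from the coverage gap of conformalized matrix completion. Under logistic missingness the gap disappears, and the intervals are calibrated at the known-probability rate down to the logarithmic threshold below which this is impossible.

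Some questions remain. For an unknown low-rank interaction in the log-odds, our gap is not zero, and we have not improved its worst-case order. The coverage theorem has no assumptions, but the accuracy theorem uses~\eqref{eq:ass}; longer alternating cycles may help when some entries are almost always observed. Below the threshold~\eqref{eq:degree} we do not claim that $\eta(\bP)$ is the optimal remainder. Finally, our method computes a threshold for each missing entry, and a one-shot version with the same guarantees would be useful. We have not studied its numerical performance.

\appendix

\section{Proofs}

Sections~\ref{sec:pf-switch} and~\ref{sec:pf-cov} prove the coverage guarantee. Section~\ref{sec:pf-compare} compares the two gaps, Section~\ref{sec:pf-acc} proves the accuracy bound, and Section~\ref{sec:pf-lower} proves the lower bounds.

\subsection{Proof of Lemma~\ref{lem:switch}}\label{sec:pf-switch}

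For $e\in\cS^c$, let $(B_e,\gamma_e)$ be the switched set and the quadruple produced by a successful draw at $e$. We claim that for every function $\varphi$, which may depend on $\Str$,
\begin{equation}\label{eq:identity}
\EE\bigg[\sum_{\substack{e\in\cS^c\\ \text{draw succeeds}}}\varphi(B_e,\gamma_e)\,\bigg|\,\Str\bigg]
=\EE\bigg[\sum_{\gamma=(i,j,k,l)\in\cR(\Scal)}\frac{\rho_\gamma\,\varphi(\Scal,\gamma)}{n_j(\Scal)\,U_{ik}(\Scal)}\,\bigg|\,\Str\bigg].
\end{equation}
Given $\Str$, the locations in $D$ are independent, and the odds that $e$ lies in $\Scal$ rather than $\cS^c$ are $(1-q)/h_e$. Hence $Q(A):=\PP(\Scal=A\mid\Str)$ is proportional to $\prod_{e\in A}(1-q)/h_e$.

For $\gamma=(i,j,k,l)\in\cR(A)$, let $A^\gamma$ be obtained from $A$ by removing $(i,j),(k,l)$ and adding $(i,l),(k,j)$. Then
\begin{equation}\label{eq:invariance}
Q(A^\gamma)=\rho_\gamma Q(A),\qquad n_j(A^\gamma)=n_j(A),\qquad U_{ik}(A^\gamma)=U_{ik}(A).
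\end{equation}
For the last equality, column $j$ is counted in $U_{ik}(A)$ only, column $l$ is counted in $U_{ik}(A^\gamma)$ only, and the other columns are unchanged.

The outcome $(B_e,\gamma_e)=(A,\gamma)$ occurs exactly when $\Scal=A^\gamma$, $e=(i,j)$, and the algorithm draws $k$ and then $l$. By~\eqref{eq:invariance}, its probability is $Q(A)\rho_\gamma/\{n_j(A)U_{ik}(A)\}$. Summing over $(A,\gamma)$ proves~\eqref{eq:identity}.

A switch preserves the number of missing locations, so
\begin{equation}\label{eq:joint}
\PP(\text{success},\,B=A,\,\gamma_*=\gamma\mid\Str)=\frac{Q(A)}{|\bar A|}\cdot\frac{\rho_\gamma}{n_j(A)U_{ik}(A)} .
\end{equation}
The first factor does not depend on $\gamma$. Summing over $(k,l)$ and normalizing proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:cov}}\label{sec:pf-cov}

Given Lemma~\ref{lem:switch}, the first bound follows from the usual weighted conformal argument \citep{tibshirani2019,gui2023}. Condition on $\Str$, success and $B$. This fixes $w$, $\wh w$ and the set
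\begin{equation}\label{eq:Fminus}
F^-=\Big\{e\in B:\ R_e\le\Quant_{1-\alpha}\Big(\sum_{e'\in B}\wh w_{e'}\delta_{R_{e'}}\Big)\Big\}.
\end{equation}
Moving two atoms to $+\infty$ cannot decrease a quantile, so $e_*\in F^-$ implies $M_{e_*}\in\wh C(e_*)$. By Lemma~\ref{lem:switch}, the conditional probability of coverage is at least
\[
w(F^-)\ge\wh w(F^-)-\Dsq\ge1-\alpha-\Dsq .
\]
If the draw fails, the interval is $\RR$, and if $\cS^c=\varnothing$, then $\Cov=1$. Taking expectations gives the first bound.

Under the same conditioning, let $\pi$ be the law of $\gamma_*$ on $\cR(B)$, given by~\eqref{eq:joint}. Put $g=\wh\rho/\rho$ and $\bar g=\EE_\pi g$. Then $w$ and $\wh w$ are the $(i,j)$-marginals of $\pi$ and $(g/\bar g)\pi$. Therefore
\[
\Dsq\le\tfrac12\EE_\pi|g/\bar g-1|
\le\tfrac12\EE_\pi|g/\bar g-g|+\tfrac12\EE_\pi|g-1|
=\tfrac12|1-\bar g|+\tfrac12\EE_\pi|g-1|\le\EE_\pi|g-1| .
\]
This gives the second bound. If $\wh h_{ij}/h_{ij}=a_ib_j$, then $g\equiv1$.\qed

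\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:pf-compare}

We start with a lemma that is also used in Section~\ref{sec:pf-acc}. Put
\[
L_i=\max\{1,\bar\kappa p_{i\cdot}/2\},\qquad L'_j=\max\{1,\bar\kappa p_{\cdot j}/2\}.
\]
Call the draw at $(i,j)\in\cS^c$ \emph{regular} if it succeeds with $n_j(\Scal)\ge L'_j$ and $U_{ik}(\Scal)\ge L_i$. Let $\cE=\{|\cS^c|\ge\kappa N/2\}$.

\begin{lemma}\label{lem:regular}
If $\max_ep_e\le1-\kappa$, the expected number of missing locations whose draw is not regular is at most $8N\eta(\bP)$. Moreover, with probability at least $1-C\eta(\bP)$, the event $\cE$ holds and the draw at $e_*$ is regular.
\end{lemma}

\begin{proof}
Let $X$ be a sum of independent Bernoulli variables with $\EE X\ge\lambda-1$, where $\lambda\ge0$. Since $1-e^{-1}\ge5/8$, we have $\EE e^{-X}\le e^{-5\EE X/8}$. Markov's inequality gives
\begin{equation}\label{eq:tail}
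\PP(X<\max\{1,\lambda/2\})\le e^{1+\lambda/2-5(\lambda-1)/8}\le8e^{-\lambda/8}.
\end{equation}
Condition only on $(i,j)$ being missing. Then $n_j(\Scal)$ is such a sum with $\lambda=\bar\kappa p_{\cdot j}$. The row $k\ne i$ is chosen using column $j$ alone. Given that column and $k$, the count $U_{ik}(\Scal)$ is a sum over $l\ne j$ of independent Bernoulli variables with means $(1-q)p_{il}(1-p_{kl})\ge\bar\kappa p_{il}$. So~\eqref{eq:tail} applies to it with $\lambda=\bar\kappa p_{i\cdot}$. A failed draw has one of the two counts equal to zero, and is included in these two tail events. Summing over $(i,j)$ proves the first claim.

Chernoff's bound gives $\PP(\cE^c)\le e^{-\kappa N/8}\le\eta(\bP)$. On $\cE$, each missing location is the test point with probability at most $2/(\kappa N)$. The second claim follows.
\end{proof}

\paragraph{The first inequality.} Under the assumptions of the proposition, $\zeta$ is bounded, $L_iL'_j\gtrsim N$, and $\eta(\bP)\le2e^{-c\min\{d_1,d_2\}}$. Let $a,b$ attain the minimum in $\mathcal D$ and put $\zeta'_{ij}=\zeta_{ij}-a_i-b_j$. Row and column terms cancel in a cross-ratio, so
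\[
|\wh\rho_\gamma/\rho_\gamma-1|\lesssim|\zeta_{ij}+\zeta_{kl}-\zeta_{il}-\zeta_{kj}|
\le|\zeta'_{ij}|+|\zeta'_{kl}|+|\zeta'_{il}|+|\zeta'_{kj}| .
\]
Given $\Str$ and $\Scal$, on $\cE$, a given quadruple is the outcome of a regular draw at $e_*$ with probability at most $2/(\kappa NL_iL'_j)\lesssim N^{-2}$. Its four corners lie in $D$, and each location is a corner of at most $4N$ quadruples. The regular draws on $\cE$ therefore contribute at most $C\,\EE[\mathcal D]$ to the second bound in Theorem~\ref{thm:cov}. Since $\wh\rho/\rho$ is bounded, Lemma~\ref{lem:regular} shows that the remaining outcomes contribute at most $C\eta(\bP)$.

\paragraph{The second inequality.} Suppose $\cS^c\neq\varnothing$. Both normalized weights in~\eqref{eq:old} are at least $c/N$. The logarithm of their ratio is $\zeta_e-t$, for a number $t$ that does not depend on $e$. Using $|y-z|\ge\min\{y,z\}|\log(y/z)|$ and then the triangle inequality,
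\[
\Delta\gtrsim\frac1N\sum_{e\in\Scal}|\zeta_e-t|\ge\frac1{2N^2}\sum_{e,e'\in\Scal}|\zeta_e-\zeta_{e'}| .
\]
The right side is bounded. Given $\Str$, the locations of $D$ enter $\Scal$ independently, each with probability at least $\bar\kappa$. Hence
\[
\EE[\Delta]+\PP(\cE^c)\gtrsim\frac1{N^2}\,\EE\sum_{e,e'\in D}|\zeta_e-\zeta_{e'}|\ge\EE\Big[\frac{|D|}N\,\mathcal D\Big].
\]
Since $|D|\ge\kappa N/2$ on $\cE$ and $\mathcal D$ is bounded, we obtain $\EE[\mathcal D]\lesssim\EE[\Delta]+\PP(\cE^c)$.\qed

\subsection{Proof of Theorem~\ref{thm:acc}}\label{sec:pf-acc}

Write $r=r(\bP)$ and $\eta=\eta(\bP)$. Let $\cG=\cE\cap\{\text{success}\}$, so that $\PP(\cG^c)\lesssim\eta$ by Lemma~\ref{lem:regular}. Given $\Str$, a location $e\in D$ is missing with probability $m_e=(1-p_e)/(1-qp_e)\in[\kappa,1]$. Let $\mu$ be the distribution on $D$ proportional to $m$, and let $\nu$ be the uniform distribution on $\cS^c$. Both are defined on $\cE$. We extend $w$ and $\wh w$ by zero outside $B$.

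The main step is the following lemma, proved in Section~\ref{sec:pf-key}. The individual weights may be very noisy, but the lemma shows that their sums are accurate.

\begin{lemma}\label{lem:key}
Assume~\eqref{eq:ass}. For every set $F\subseteq D$ determined by $\Str$,
\begin{align}
\EE\big[\ind_\cE\,|\nu(F)-\mu(F)|\big]&\lesssim N^{-1/2},\label{eq:key1}\\
\EE\big[\ind_\cG\,|w(F)-\mu(F)|\big]&\lesssim r+\eta,\label{eq:key2}\\
\EE\big[\ind_\cG\,w_{\max}\big]&\lesssim\min\{r,1/(Np_{\min})\}+\eta.\label{eq:key3}
\end{align}
\end{lemma}

We also use $N^{-1/2}\le r$, $|\wh w(F)-w(F)|\le\Dsq$ and $\wh w_{\max}\le w_{\max}+\Dsq$.

\paragraph{Part (a).} Let $t_\pm$ be the quantiles of the residuals under $\mu$ at levels $1-\alpha\pm x/2$. Apply Lemma~\ref{lem:key} to the four sets $\{R\le t_\pm\}$ and $\{R<t_\pm\}$. By Markov's inequality, with probability at least $1-C\varepsilon/x$ the event $\cG$ holds, $\wh w_{\max}\le x/8$, and both $\wh w$ and $\nu$ are within $x/4$ of $\mu$ on all four sets.

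On this event, the distribution in~\eqref{eq:qhat} gives mass at least $\wh w(R\le t_+)-2\wh w_{\max}\ge1-\alpha$ to $(-\infty,t_+]$. It gives mass at most $\wh w(R<t_-)<1-\alpha$ to $(-\infty,t_-)$. Also $\nu(R\le t_-)\ge1-\alpha-x$ and $\nu(R<t_+)<1-\alpha+x$. Hence
\[
q^\circ_{1-\alpha-x}\le t_-\le\wh q\le t_+\le q^\circ_{1-\alpha+x},
\]
which is~\eqref{eq:sandwich}.

\paragraph{Part (b).} Condition on $\Str$, success and $B$. These determine whether $\cE$ holds, because $|\cS^c|=|\bar B|$. If the test point is covered, the distribution in~\eqref{eq:qhat} gives mass less than $1-\alpha$ to $(-\infty,R_{e_*})$. That mass is at least $\wh w(R<R_{e_*})-\wh w_{k_*l_*}$. So $e_*$ belongs to
\[
F^+=\{e\in B:\ \wh w(R<R_e)<1-\alpha+\wh w_{\max}\}.
\]
The residuals are distinct, so considering the largest one in $F^+$ gives $\wh w(F^+)\le1-\alpha+2\wh w_{\max}$. Thus
\begin{equation}\label{eq:Fplus}
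w(F^+)\le1-\alpha+2w_{\max}+3\Dsq .
\end{equation}
By Lemma~\ref{lem:switch}, $\EE[\Cov]\le\PP(\cG^c)+\EE[\ind_\cG w(F^+)]$. The upper bound on expected coverage now follows from~\eqref{eq:key3}.

Next let $F=\{e\in D:R_e\le t\}$, where $t$ is the $(1-\alpha)$-quantile of the residuals under $\mu$. On $\cE$ we have $|\mu(F)-(1-\alpha)|\le\mu_{\max}\le2/(\kappa^2N)$. Let $\mathcal H$ be the event that the indicators of $M_{e_*}\in\wh C(e_*)$ and of $e_*\in F$ differ. On success, $\mathcal H$ implies $e_*\in(F^+\setminus F)\cup(F\setminus F^-)$, with $F^-$ as in~\eqref{eq:Fminus}. The sets $F\cap B$, $F^-$ and $F^+$ are initial segments of $B$ in the order of the residuals. By~\eqref{eq:Fplus} and $w(F^-)\ge1-\alpha-\Dsq$, the conditional probability of $\mathcal H$ is at most
\[
\big(w(F^+)-w(F)\big)_++\big(w(F)-w(F^-)\big)_+\le|w(F)-(1-\alpha)|+2w_{\max}+4\Dsq .
\]
Lemma~\ref{lem:key} and $\PP(\cG^c)\lesssim\eta$ give $\PP(\cE\cap\mathcal H)\lesssim\varepsilon$. As $e_*$ is uniform on $\cS^c$,
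\[
\EE|\Cov-(1-\alpha)|\le\PP(\cE^c)+\PP(\cE\cap\mathcal H)+\EE\big[\ind_\cE|\nu(F)-(1-\alpha)|\big]\lesssim\varepsilon .
\]
This completes the proof.\qed

\subsubsection{Proof of Lemma~\ref{lem:key}}\label{sec:pf-key}

For $e\in D$ put $g_e=\ind\{e\in F\}-\mu(F)$. Then $|g_e|\le1$ and $\sum_{e\in D}m_eg_e=0$. Given $\Str$, the sum $\sum_{e\in\cS^c}g_e$ has mean zero and variance at most $N$. This proves~\eqref{eq:key1}.

Let $n=p_{\cdot\cdot}$. If $n<1$, then $1/(Np_{\min})>1$, and $r=1$ by the Cauchy--Schwarz inequality, so the remaining bounds are trivial. Assume $n\ge1$. Fix a deterministic set $G\subseteq\Omega$ and define, for $e\in\Omega$,
\[
Z_e=\ind\{e\in\Scal\},\qquad V_e=\ind\{e\in G\}/p_e,\qquad \xi_e=Z_eV_e,\qquad V=V_{\cdot\cdot}.
\]

\paragraph{Step 1: removing the normalization.} On success, $w(F)-\mu(F)=\sum_ew_eg_e$. Apply~\eqref{eq:identity} with $\varphi(A,\gamma)=|\sum_eW_e(A)g_e|/\sum_eW_e(A)$, and again with $\varphi(A,\gamma)=\max_eW_e(A)/\sum_eW_e(A)$. On the right side of~\eqref{eq:identity}, the sum over $\gamma$ cancels the denominator of $\varphi$. Since $|\cS^c|\ge\kappa N/2$ on $\cG$,
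\begin{equation}\label{eq:unnorm}
\EE\big[\ind_\cG|w(F)-\mu(F)|\big]\le\frac2{\kappa N}\EE\Big|\sum_eW_e(\Scal)g_e\Big|,\qquad
\EE\big[\ind_\cG w_{\max}\big]\le\frac2{\kappa N}\EE\max_eW_e(\Scal).
\end{equation}

\paragraph{Step 2: truncation and bias.} Define
\[
\wt W_{ij}(A)=\sum_{(k,l):\,(i,j,k,l)\in\cR(A)}\frac{\ind\{(i,j)\in G\}\,\rho_{(i,j,k,l)}}{\max\{n_j(A),L'_j\}\,\max\{U_{ik}(A),L_i\}},\qquad
T(A)=\sum_e\wt W_e(A)g_e .
\]
Each term of $\wt W$ lies between zero and the corresponding term of~\eqref{eq:W}. The two are equal unless $(i,j)\notin G$, $n_j(A)<L'_j$ or $U_{ik}(A)<L_i$.

Let $I_0$ be the number of failed draws. Let $I_1$ be the number of successful draws that are not regular or are made at a location outside $G$. By~\eqref{eq:identity} and the invariance of the two counts in~\eqref{eq:invariance},
\[
\EE\Big[\sum_e\big(W_e-\wt W_e\big)(\Scal)\,\Big|\,\Str\Big]\le\EE[I_1\mid\Str].
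\]
Applying~\eqref{eq:identity} with $\varphi(A,\gamma)=g_{ij}$, and using $\sum_em_eg_e=0$, we also get
\[
\Big|\EE\Big[\sum_eW_e(\Scal)g_e\,\Big|\,\Str\Big]\Big|\le\EE[I_0\mid\Str].
\]
Thus $|\EE[T(\Scal)\mid\Str]|\le\EE[I_0+I_1\mid\Str]$. Lemma~\ref{lem:regular} gives $\EE[I_0+I_1]\le|\Omega\setminus G|+8N\eta$. Consequently
\begin{align}
\EE\Big|\sum_eW_e(\Scal)g_e\Big|&\lesssim|\Omega\setminus G|+N\eta+\big(\EE\,\Var(T(\Scal)\mid\Str)\big)^{1/2},\label{eq:bias}\\
\EE\max_eW_e(\Scal)&\lesssim|\Omega\setminus G|+N\eta+\EE\max_e\wt W_e(\Scal).\label{eq:maxbias}
\end{align}

\paragraph{Step 3: the effect of one entry.} Exchanging the two columns of a quadruple inverts its cross-ratio, so~\eqref{eq:ass} gives $\rho_\gamma\in[\kappa,1/\kappa]$. As $1-p_e\in[\kappa,1]$, it follows that $p_{il}p_{kj}/(p_{ij}p_{kl})\in[\kappa^3,\kappa^{-3}]$. Summing over all $k$ and $l$ yields $p_{i\cdot}p_{\cdot j}\asymp np_{ij}$. Since $L_i\asymp1+p_{i\cdot}$, $L'_j\asymp1+p_{\cdot j}$ and $n\ge1$, we obtain
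\begin{equation}\label{eq:LL}
np_{ij}\lesssim L_iL'_j\lesssim n\qquad\text{for all }i,j .
\end{equation}
Hence, for every $A\subseteq\Scal$, the term indexed by $(i,j,k,l)$ in $\wt W_{ij}(A)$ or in $T(A)$ has absolute value at most
\begin{equation}\label{eq:term}
\frac{\ind\{(i,j)\in G\}Z_{ij}Z_{kl}}{\kappa L_iL'_j}\lesssim\frac{\xi_{ij}Z_{kl}}n .
\end{equation}

Fix $(a,b)\in\Scal$ and make this location missing, keeping $\Str$ fixed. Write $\nabla_{ab}=|T(\Scal)-T(\Scal\setminus\{(a,b)\})|$.

First consider quadruples that have $(a,b)$ as a corner. The change in such a term is bounded by~\eqref{eq:term}. Summing over the cases $(a,b)=(i,j)$, $(k,l)$, $(k,j)$ and $(i,l)$ gives, in this order, the first four terms in~\eqref{eq:grad} below.

For every other quadruple, membership in $\cR$ does not change, and each of the two counts changes by at most one. The count $n_j$ can change only if $j=b$. The count $U_{ik}$ can change only if $i=a$, or if $k=a$ and $Z_{ib}=1$. The function $y\mapsto1/\max\{y,L\}$ is bounded by $1/L$ and has Lipschitz constant $1/L^2$. The change in the term is therefore at most a constant times
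\[
\frac{\xi_{ij}Z_{kl}}n\Big(\frac{\ind\{j=b\}}{L'_j}+\frac{\ind\{i=a\}}{L_i}+\frac{\ind\{k=a\}Z_{ib}}{L_i}\Big).
\]
Altogether,
\begin{equation}\label{eq:grad}
n\nabla_{ab}\lesssim Z_{\cdot\cdot}\xi_{ab}+\xi_{\cdot\cdot}+Z_{a\cdot}\xi_{\cdot b}+Z_{\cdot b}\xi_{a\cdot}
+\frac{Z_{\cdot\cdot}\xi_{\cdot b}}{L'_b}+\frac{Z_{\cdot\cdot}\xi_{a\cdot}}{L_a}
+Z_{a\cdot}\sum_i\frac{Z_{ib}\xi_{i\cdot}}{L_i}.
\end{equation}

\paragraph{Step 4: the variance.} Given $\Str$, the variables $(Z_e)_{e\in D}$ are independent Bernoulli variables, and the variance of each is at most its mean. The Efron--Stein inequality therefore gives
\[
\EE\,\Var(T(\Scal)\mid\Str)\le\EE\sum_{a,b}Z_{ab}\nabla_{ab}^2 .
\]
The right side of~\eqref{eq:grad} does not involve $\Str$. We can thus use the unconditional law, under which the $Z_e$ are independent with means at most $p_e$.

Write $Z_J$, $\xi_J$, $p_J$ and $V_J$ for sums over a set $J\subseteq\Omega$. If $H$ is a polynomial in the $Z_e$ of degree at most $s$ with nonnegative coefficients, then
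\begin{equation}\label{eq:rule}
\EE[HZ_J]\le(s+p_J)\,\EE[H],
\end{equation}
as one checks on each monomial. Up to constants, we may therefore replace factors $Z_{\cdot\cdot}$, $Z_{a\cdot}$ and $Z_{\cdot b}$ by $n$, $L_a$ and $L'_b$. Also $\EE\xi_J^2\le|J\cap G|^2+V_J\le(1+p_J)V_J$ by the Cauchy--Schwarz inequality. With~\eqref{eq:rule}, this gives
\[
\EE[Z_{\cdot\cdot}\xi_{\cdot\cdot}^2]\lesssim n^2V,\qquad
\EE[Z_{a\cdot}\xi_{a\cdot}^2]\lesssim L_a^2V_{a\cdot},\qquad
\EE[Z_{\cdot b}\xi_{\cdot b}^2]\lesssim(L'_b)^2V_{\cdot b}.
\]
Let $L=\max_iL_i$ and $L'=\max_jL'_j$, so that $LL'\lesssim n$ by~\eqref{eq:LL}. Let $S_1,\dots,S_7$ be the values of $\EE\sum_{a,b}Z_{ab}(\cdot)^2$ for the seven terms in~\eqref{eq:grad}. Then
\begin{align*}
S_1&\lesssim n^2\sum_{a,b}\EE\xi_{ab}^2\le n^2V,
&S_2&=\EE[Z_{\cdot\cdot}\xi_{\cdot\cdot}^2]\lesssim n^2V,\\
S_3&\lesssim L^2\sum_b\EE[Z_{\cdot b}\xi_{\cdot b}^2]\lesssim(LL')^2V,
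&S_5&\lesssim n^2\sum_b\frac{\EE[Z_{\cdot b}\xi_{\cdot b}^2]}{(L'_b)^2}\lesssim n^2V.
\end{align*}
The sums $S_4$ and $S_6$ are bounded like $S_3$ and $S_5$, with rows and columns exchanged. For the last sum, the Cauchy--Schwarz inequality gives $(\sum_iZ_{ib}\xi_{i\cdot}/L_i)^2\le Z_{\cdot b}\sum_iZ_{ib}\xi_{i\cdot}^2/L_i^2$, and so
\[
S_7\lesssim L^2\sum_{b,i}\frac{\EE[Z_{\cdot b}^2Z_{ib}\xi_{i\cdot}^2]}{L_i^2}
\lesssim(LL')^2\sum_i\frac{\EE[Z_{i\cdot}\xi_{i\cdot}^2]}{L_i^2}\lesssim(LL')^2V .
\]
All seven sums are at most $Cn^2V$. Hence $\EE\,\Var(T(\Scal)\mid\Str)\lesssim V$. Combining this with~\eqref{eq:unnorm} and~\eqref{eq:bias}, and minimizing over $G$, proves~\eqref{eq:key2}.

Finally,~\eqref{eq:term} gives $\wt W_e(\Scal)\lesssim Z_{\cdot\cdot}\xi_e/n$. So $\EE\max_e\wt W_e(\Scal)$ is at most $C\sqrt{S_1}/n\lesssim\sqrt V$, and is also at most $C/p_{\min}$. Insert the first bound into~\eqref{eq:maxbias} with the minimizing $G$, and the second with $G=\Omega$. Together with~\eqref{eq:unnorm}, this proves~\eqref{eq:key3}.\qed

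\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pf-lower}

Let $\alpha_0=\min\{\alpha,1-\alpha\}$. For a binary matrix, let $\Phi$ be the fraction of ones among the missing entries. If $\Phi>\alpha+x$, then $q^\circ_{1-\alpha-x}=1$, and~\eqref{eq:sandwich} requires $1\in\wh C(e_*)$. If $\Phi<\alpha-x$, then $q^\circ_{1-\alpha+x}=0$, and~\eqref{eq:sandwich} requires $1\notin\wh C(e_*)$.

In each part we construct two priors on $(\bM,\bP)$, and write $\PP_+$ and $\PP_-$ for the resulting laws. A lower bound on the prior average of $\err(x)$ gives the same bound for some fixed pair. For (b) and (c) it suffices to show that
\begin{equation}\label{eq:two}
\PP_+(\Phi>\alpha+x)\to1,\qquad\PP_-(\Phi<\alpha-x)\to1,
\end{equation}
while the total variation distance between the two laws of $(\cS,\bM_\cS)$ tends to zero. The two averages of $\err(x)$ then sum to at least $1-o(1)$, uniformly over procedures.

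\paragraph{Part (a).} This is a modulus of continuity argument in the sense of \citet{donoho1991}. We first find $y\in(0,1]^\Omega$ with
\begin{equation}\label{eq:y}
\sum_ep_ey_e^2\le1,\qquad y_{\cdot\cdot}\ge Nr(\bP)/2 .
\end{equation}
If $p_{\cdot\cdot}\le1$, take $y\equiv1$. Otherwise choose $s>0$ so that $y_e=\min\{1,s/p_e\}$ satisfies $\sum_ep_ey_e^2=1$. Put $G=\{e:p_e>s\}$ and $V=\sum_{e\in G}1/p_e$. Then $|\Omega\setminus G|\le y_{\cdot\cdot}$ and $s^2V\le1$. Since $p_ey_e\le s$, we also have $1\le sy_{\cdot\cdot}$. Thus $\sqrt V\le1/s\le y_{\cdot\cdot}$, which proves~\eqref{eq:y}.

Under $\PP_\pm$, let the entries $M_e$ be independent $\mathrm{Bern}(\alpha\pm\theta y_e)$ variables, where $0<\theta\le\alpha_0/2$. The Kullback--Leibler divergence between the two laws of the data is at most $C_\alpha\theta^2\sum_ep_ey_e^2\le C_\alpha\theta^2$. By Pinsker's inequality, we can choose $\theta=\theta(\alpha,\kappa)$ so that the total variation distance is at most $\kappa/4$.

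The sum $\sum_{e\in\cS^c}y_e$ is at most $y_{\cdot\cdot}$ and has mean at least $\kappa y_{\cdot\cdot}$. So the event $\mathcal A$ that it is at least $\kappa y_{\cdot\cdot}/2$ has probability at least $\kappa/2$. Therefore
\[
\PP_+\big(\mathcal A,\ 1\notin\wh C(e_*)\big)+\PP_-\big(\mathcal A,\ 1\in\wh C(e_*)\big)\ge\kappa/4 .
\]
Put $x=\theta\kappa r(\bP)/4$. Condition on the data, the output of the procedure and $e_*$. The missing entries are still independent with their prior laws. On $\mathcal A$, the conditional mean of $\Phi$ is at least $\alpha+x$ under $\PP_+$, and at most $\alpha-x$ under $\PP_-$.

Let $Y$ be the centered sum of the missing entries, and let $\tau^2$ be its variance. On $\mathcal A$ there is at least one missing entry, so $\tau^2\ge\alpha_0/4$ and $\EE Y^4\le3\tau^4+\tau^2\le C_\alpha\tau^4$. The Cauchy--Schwarz and H\"older inequalities give
\[
\min\{\PP(Y>0),\PP(Y<0)\}\ge\frac{(\EE|Y|)^2}{4\tau^2}\ge\frac{\tau^4}{4\EE Y^4}\ge\frac1{4C_\alpha}.
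\]
The two averages of $\err(x)$ thus sum to at least $\kappa/(16C_\alpha)$. As $\err$ is nonincreasing, (a) follows.

\paragraph{Part (b).} We use moment matching, following \citet{wu2019}; see \citet{zeng2024} for a related bound with many strata. Let $K=\lceil2\log_2d\rceil$ and $J=[\vartheta^2K/12,\,K/12]$, where $\vartheta\in(0,1)$. By the extremal property of Chebyshev polynomials, every polynomial $f$ of degree at most $K$ satisfies
\[
|f(0)|\le\Big(\frac{1+\vartheta}{1-\vartheta}\Big)^K\max_J|f|\le d^{1/5}\max_J|f|,
\]
where the second inequality holds if $\vartheta$ is a small absolute constant. By the Hahn--Banach and Riesz theorems, evaluation at zero on these polynomials is represented by a signed measure on $J$ of total variation at most $d^{1/5}$. After normalizing it, we obtain a signed measure $\sigma$ with
\[
|\sigma|(J)=1,\qquad\sigma(J)\ge d^{-1/5},\qquad\int t^m\,d\sigma(t)=0\quad(1\le m\le K).
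\]
Let $\chi=d\sigma/d|\sigma|\in\{-1,1\}$. Under $\PP_\pm$, generate the rows independently as follows. Draw $t_i\sim|\sigma|$ and set $p_{ij}=t_i/d$ for all $j$. Then draw $X_i\sim\mathrm{Bern}(\alpha\pm\alpha_0\chi(t_i))$ and set $M_{ij}=X_i$ for all $j$. Each resulting $\bP$ is logistic, with $\max_ep_e\le1/2$ and $p_{i\cdot},p_{\cdot j}\ge\min J$. Taking $G=\Omega$ shows that $r(\bP)\le(d\min J)^{-1/2}$. Since $\min J$ is of order $\log d$, $\bP$ has the stated properties.

As $\EE|\cS|\le dK$, Chebyshev's and Markov's inequalities give
\[
\Phi=\frac1d\sum_iX_i+O_\PP(K/d)=\alpha\pm\alpha_0\sigma(J)+O_\PP(d^{-1/2}).
\]
So~\eqref{eq:two} holds with $x=d^{-1/4}$.

Given $t_i=t$, the observation pattern $z\in\{0,1\}^d$ of row $i$ has law
\[
Q_t=\Big(\delta_0+\frac td(\delta_1-\delta_0)\Big)^{\otimes d}=\sum_{m=0}^dt^mQ^{(m)},\qquad
\|Q^{(m)}\|_1\le\binom dm\Big(\frac2d\Big)^m\le\frac{2^m}{m!}.
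\]
Here $Q^{(0)}$ is supported on $z=0$. The pattern has the same law under both priors, and $X_i$ is seen only when $z\ne0$. The total variation distance for one row is therefore
\[
2\alpha_0\sum_{z\ne0}\Big|\int Q_t(z)\,d\sigma(t)\Big|\le\sum_{m>K}\frac{(K/6)^m}{m!}\le\sum_{m>K}(e/6)^m\le2^{-K}\le d^{-2}.
\]
For all $d$ rows it is at most $1/d$. This proves (b).

\paragraph{Part (c).} Let $\theta=2c\,\Gamma$. Under $\PP_-$, let the $M_e$ be independent $\mathrm{Bern}(\alpha-\theta)$ variables and let $p_e=1/2$. Under $\PP_+$, let the $M_e$ be independent $\mathrm{Bern}(\alpha+\theta)$ variables and let
\[
p_e=\frac{\alpha-\theta}{2(\alpha+\theta)}\quad\text{if }M_e=1,\qquad
p_e=\frac{1-\alpha+\theta}{2(1-\alpha-\theta)}\quad\text{if }M_e=0 .
\]
If $c=c(\alpha)$ is small, then $p_e\in[1/4,3/4]$ and $|\log h_e|\le\Gamma/4$, so $|\log\rho_\gamma|\le\Gamma$. Under either prior, each entry is independently missing with probability $1/2$, observed as one with probability $(\alpha-\theta)/2$, and otherwise observed as zero. The two laws of the data are identical. By the law of large numbers, $\Phi$ tends in probability to $\alpha-\theta$ under $\PP_-$ and to $\alpha+3\theta$ under $\PP_+$. Thus~\eqref{eq:two} holds with $x=c\,\Gamma$.\qed

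\end{document}
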